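\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\II{\operatorname{II}}
\def\R{\mathbb{R}}
\def\vd{\mathrm{d}}
\def\e{\mathrm{e}}

\begin{document}

\title[Existence and non-existence of the parallel normal flow]
{Existence and non-existence of the parallel normal flow on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parallel normal flow of Kolesnikov and Milman, a Riemannian version of Minkowski addition, was known to exist for analytic data. We prove that it exists for Gevrey data of order two and that this order is optimal. Under a non-degeneracy condition on the curvature, it has no smooth solution for generic smooth data.
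\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n=m+1\geq2$, and let $\Omega\subset M$ be a compact domain with smooth boundary $\Sigma$ and outward unit normal $\nu$. Throughout, $\Sigma$ is strictly convex, meaning that
$$\II(X,Y)=\langle\nabla_X\nu,Y\rangle,\quad X,Y\in T\Sigma,$$
is positive definite. Given $\varphi\in C^\infty(\Sigma)$, the \emph{parallel normal flow} is the evolution equation
\begin{equation}\label{flow}
\partial_tF_t=\varphi\,\nu_t+\II_t^{-1}\nabla^t\varphi,\qquad F_0=\mathrm{id}_\Sigma,
\end{equation}
for maps $F_t\colon\Sigma\to M$. Here $\nu_t$, $\II_t$ and $\nabla^t$ are the normal, the second fundamental form and the gradient induced by $F_t$, while $\varphi$ does not depend on $t$. A \emph{solution} is a smooth map $F\colon[0,T]\times\Sigma\to M$, for some $T>0$, which consists of strictly convex immersions and satisfies \eqref{flow}. A \emph{solution near} $p\in\Sigma$ is defined in the same way, with a neighbourhood of $p$ in place of $\Sigma$.

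Kolesnikov and Milman introduced \eqref{flow} in \cite[Section 6]{KM}. The tangential term is chosen so that $\nu_t$ is parallel along trajectories. If $M=\R^n$ and $\varphi=h_L\circ\nu$, where $h_L$ is the support function of a convex body $L$, then the domain $\Omega_t$ bounded by $F_t(\Sigma)$ is the Minkowski sum $\Omega+tL$. They proved that the Brunn--Minkowski inequality extends to this flow. For instance, if the Ricci curvature is non-negative, then $t\mapsto\operatorname{Vol}(\Omega_t)^{1/n}$ is concave for as long as the flow exists.

On a flat manifold a solution exists for all smooth data, and its trajectories are geodesics. On a curved manifold, short-time existence was obtained in \cite[Section 6.2.3]{KM} only for real-analytic data, by rewriting \eqref{flow} as a Cauchy problem for the homogeneous Monge--Amp\`ere equation. The smooth case was left open. We are not aware of any later result on it.

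We show that the answer in the smooth case is negative, and we find the exact threshold in the Gevrey scale. Recall that $f$ is of class $G^\gamma$ if locally
$$|\partial^\alpha f|\leq C^{|\alpha|+1}(|\alpha|!)^\gamma,$$
so that $G^1$ is the analytic class. For an analytic metric, the flow exists whenever $\Sigma$ and $\varphi$ are of class $G^2$ (see Theorem \ref{thm-exist}). For each $\gamma>2$ there is a positive $\varphi\in G^\gamma$ without a solution, already for a circle in the round two-sphere (see Theorem \ref{thm-sharp}). In every dimension, and under a pointwise condition on the curvature, the positive smooth functions $\varphi$ which admit a solution form a meagre set (see Theorem \ref{thm-generic}). Every manifold of positive or negative sectional curvature contains hypersurfaces satisfying this condition (see Corollary \ref{cor}).

The three results have one source. Curvature gives the trajectories a tangential acceleration $a$, and the linearized Monge--Amp\`ere operator is $\partial_t^2-a$. Thus \eqref{flow} behaves like a heat equation in which $t$ is the \emph{space} variable. For the linear heat equation, the role of $G^2$ in such a lateral Cauchy problem goes back to Holmgren and Gevrey, see \cite{Ge}. Ill-posedness of the Cauchy problem for the homogeneous \emph{complex} Monge--Amp\`ere equation was proved by Rubinstein and Zelditch \cite{RZ}, by a different mechanism.

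Section 2 contains the existence theorem and the two non-existence theorems. Hypersurfaces satisfying the curvature condition are constructed in Section 3.

\section{Short-time existence}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In local coordinates $y=(y^1,\dots,y^m)$ on $\Sigma$ we write $F_i=\partial_iF$, and $D_t,D_i$ denote covariant derivatives along $F$. Repeated indices are summed. The classes $G^\gamma$ are stable under composition and local inversion \cite{Kom}, and they contain cut-off functions when $\gamma>1$.

\subsection{Gevrey data of order two}
We first rewrite the flow as a first-order system. Given vector fields $\nu,P_1,\dots,P_m$ which form a frame along a map $F$, define $\omega$ by
\begin{equation}\label{omega}
\langle\omega,\nu\rangle=\varphi,\qquad\langle\omega,P_i\rangle=\partial_i\varphi .
\end{equation}
Consider
\begin{equation}\label{system}
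\partial_tF=\omega,\qquad D_t\nu=0,\qquad D_tP_i=R(\omega,F_i)\nu ,
\end{equation}
where at $t=0$ the map $F$ is the inclusion, $\nu$ is the normal of $\Sigma$ and $P_i=D_i\nu$. These vectors form a frame at $t=0$ because $\II>0$.

\begin{lemma}\label{lem-system}
For small $t$, equations \eqref{flow} and \eqref{system} are equivalent, with $\nu=\nu_t$ and $P_i=D_i\nu$. The acceleration $a=D_t\omega$ is tangential, say $a=a^jF_j$, and
\begin{equation}\label{acc}
\II_{ij}\,a^j=-\langle R(\omega,F_i)\nu,\omega\rangle .
\end{equation}
\end{lemma}

\begin{proof}
If $\nu=\nu_t$ and $P_i=D_i\nu$, then the vector $\omega$ in \eqref{omega} is the right-hand side of \eqref{flow}. For a solution of \eqref{flow} we have, as in \cite{KM},
$$\langle D_t\nu,F_i\rangle=-\langle\nu,D_i\omega\rangle=-\partial_i\varphi+\langle P_i,\omega\rangle=0 .$$
Hence $D_t\nu=0$, and therefore $D_tD_i\nu=R(\omega,F_i)\nu$.

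Conversely, \eqref{system} implies $|\nu|=1$ and $D_t(P_i-D_i\nu)=0$, so that $P_i=D_i\nu$. Then $\partial_t\langle\nu,F_i\rangle=\partial_i\varphi-\langle P_i,\omega\rangle=0$, and $\nu$ remains the unit normal. The last assertion follows by differentiating \eqref{omega} in $t$.
\end{proof}

The only spatial derivative of an unknown in \eqref{system} is $F_i$, and it is integrated twice in time before it affects $F$. We exploit this in a fixed-point argument with a time-dependent radius, in the spirit of the abstract Cauchy--Kowalevski theorem \cite{Ni}.

\begin{theorem}\label{thm-exist}
Let $(M,g)$ be real-analytic, and let $\Sigma$ and $\varphi$ be of class $G^2$. Then \eqref{flow} has a solution for which $F_t$ is of class $G^2$, uniformly in $t$. It is unique among such solutions. The same holds near a point.
\end{theorem}

\begin{proof}
Fix $y_0\in\Sigma$, a $G^2$ chart of $\Sigma$ and an analytic chart of $M$. Let $X$ be the coordinates of $F$, let $Y$ be the components of $(\nu,P_1,\dots,P_m)$, and put $\phi=(\varphi,\vd\varphi)$. Then \eqref{system} takes the form
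\begin{equation}\label{fixed}
\begin{split}
X&=X_0+\int_0^t\mathcal A(X,Y,\phi)\,\vd s,\\
Y&=Y_0+\int_0^t\big(\mathcal B(X,Y,\phi)+\mathcal C^i(X,Y,\phi)\,\partial_iX\big)\,\vd s,
\end{split}
\end{equation}
where $\mathcal A,\mathcal B,\mathcal C^i$ are analytic near $z_0=(X_0,Y_0,\phi)(y_0)$. Choose $\varepsilon>0$ so that their Taylor series at $z_0$ converge absolutely on the closed polydisc of radius $12\varepsilon$.

Let $O$ be a ball around $y_0$ and let $A,\lambda\geq1$. For functions on $[0,1/\lambda]\times O$ whose $y$-derivatives are all continuous, define complete norms
$$\|f\|_j=\sup_{k\geq0}\ \sup_{|\alpha|=k}\ \sup_{t,y}\ \frac{(k+1)^j\,|\partial_y^\alpha f(t,y)|}{(k!)^2A^k\e^{\lambda kt}},\qquad j=0,1,2 .$$
For vector-valued functions take the maximum over the components. These norms increase with $j$ and satisfy
\begin{equation}\label{three}
\|fh\|_j\leq3\|f\|_j\|h\|_j,\qquad\|\partial_if\|_0\leq\e A\|f\|_2,\qquad
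\Big\|\int_0^tf\,\vd s\Big\|_{j+1}\leq\frac2\lambda\|f\|_j .
\end{equation}
The first inequality follows from the Leibniz rule, since $k+1\leq(l+1)(k-l+1)$ and $\sum_{l=0}^k\binom kl^{-1}\leq3$. The second follows from $\e^{\lambda t}\leq\e$. The third follows from
$$\int_0^t\e^{\lambda ks}\,\vd s\leq\frac{2\e^{\lambda kt}}{\lambda(k+1)},\qquad t\leq1/\lambda .$$

Take $O$ small and $A$ large, so that $\|(X_0,Y_0,\phi)-z_0\|_2\leq\varepsilon$ for every $\lambda$. Set
$$\mathcal S=\{(X,Y)\colon\|X-X_0\|_2\leq\varepsilon,\ \|Y-Y_0\|_1\leq\varepsilon\}.$$
By the first inequality in \eqref{three}, the Taylor series of $\mathcal A,\mathcal B,\mathcal C^i$ define bounded Lipschitz maps on $\mathcal S$ with respect to $\|\cdot\|_1$, with constants independent of $\lambda$. So the first integrand in \eqref{fixed} is bounded and Lipschitz in $\|\cdot\|_1$. By the second inequality, the other integrand is bounded and Lipschitz in $\|\cdot\|_0$, with constant $CA$. By the third, the right-hand side of \eqref{fixed} is a contraction of $\mathcal S$ when $\lambda$ is large. The fixed point is smooth in $t$ by the equation, and it gives a solution near $y_0$.

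For uniqueness, note that \eqref{three} remains true when the supremum in $y$ is taken over one point only. Suppose that two uniformly $G^2$ solutions have the same $y$-derivatives of all orders at $(t_0,y_0)$. Move the time origin to $t_0$ and use these one-point seminorms. For $A$ and $\lambda$ large both solutions lie in $\mathcal S$, so their $y$-derivatives at $y_0$ agree up to time $t_0+1/\lambda$. By continuity they agree for all times. Finally, uniqueness and the compactness of $\Sigma$ allow us to patch the local solutions together.
\end{proof}

\subsection{Gevrey data of higher order}
We use Mizohata's unique continuation theorem \cite{Mi} in the following form. Let $v$ be a smooth solution of
$$v_y=b_2v_{tt}+b_1v_t+b_0v\quad\text{on }[0,T]\times I,$$
where $I$ is an open interval, the coefficients are smooth and $b_2>0$. If $v=v_t=0$ on $\{0\}\times I$, then $v\equiv0$.

\begin{theorem}\label{thm-sharp}
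Let $N$ be the unit two-sphere or the hyperbolic plane, let $M=N\times\R^{n-2}$ with $n\geq2$, and let $\Sigma\subset M$ be a geodesic sphere of radius less than $\pi/2$. For every $\gamma>2$ there is a positive $\varphi\in G^\gamma(\Sigma)$ for which \eqref{flow} has no solution.
\end{theorem}

\begin{proof}
First let $n=2$. Denote by $K=\pm1$ the curvature of $N$ and by $\kappa>0$ the constant curvature of the circle $\Sigma$. For a solution $F$ and any parameter $y$ on $\Sigma$, write $F_y=\ell E$ and $D_y\nu=qE$, where $E$ is the unit tangent and $\ell,q>0$. Then $\omega=\varphi\nu+(\varphi_y/q)E$ and $D_tE=0$. From $D_tF_y=D_y\omega$ and \eqref{system} we obtain
\begin{equation}\label{plane}
\ell_t=\varphi q+(\varphi_y/q)_y,\qquad q_t=-K\varphi\ell .
\end{equation}

We describe the data on a short arc by giving the arc length $\sigma$ as a function of $y\in(-\delta,\delta)$ and setting $\varphi=1+Ky$. Then \eqref{plane} yields
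\begin{equation}\label{heat}
q_y=\frac{q^2}{\varphi}\big(q_{tt}+K\varphi^2q\big),\qquad q(0,y)=\kappa\sigma'(y),\qquad q_t(0,y)=-K\varphi\,\sigma'(y).
\end{equation}
Let $\beta(y)=\exp(-y^{-1/(\gamma-1)})$ for $y>0$ and $\beta(y)=0$ for $y\leq0$. This function is of class $G^\gamma$. Consider the two choices
$$\sigma_1(y)=y,\qquad\sigma_2(y)=y+\int_0^y\beta .$$
The first gives analytic data, so there is a solution $q_1$ near $y=0$. The second gives a function $\varphi$ of class $G^\gamma$ in arc length. Using a cut-off, we extend it from a neighbourhood of $y=0$ to a positive $G^\gamma$ function on $\Sigma$. Suppose that it also has a solution, and call the corresponding function $q_2$.

After decreasing $T$ and $\delta$, the difference $v=q_2-q_1$ solves a linear parabolic equation with smooth coefficients on $[0,T]\times[-\delta,\delta]$. At $t=0$ we have
$$v=\kappa\beta,\qquad v_t=-K\varphi v/\kappa .$$
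By Mizohata's theorem, $v=0$ for $y\leq0$. Fix $\mu>\sup\varphi/\kappa$ and put $w=\e^{\mu t}v$. Then
$$w_y=b_2w_{tt}+b_1w_t+b_0w,\qquad w_t(0,y)=b(y)\,w(0,y),$$
with $b_2>0$ and $b>0$. Let $C_1=\sup|w|$ and $C_2=\sup(b_2+|b_1|+|b_0|)$. For $\lambda\geq1$, the function
$$\Psi=2C_1\e^{C_2\lambda^2y-\lambda T}\cosh(\lambda t)$$
is a supersolution on $[0,T]\times[0,\delta]$, and $\Psi\geq w$ on $\{y=0\}\cup\{t=T\}$.

The function $\e^{-(C_2+1)y}(w-\Psi)$ has no positive maximum with $0<t<T$, by the differential inequality. It has none at $t=0$ either, since its $t$-derivative would be positive there. Hence $w\leq\Psi$. Taking $t=0$ and $\lambda=T/(2C_2y)$ gives
$$\kappa\exp\big(-y^{-1/(\gamma-1)}\big)\leq2C_1\exp\Big(-\frac{T^2}{4C_2y}\Big)$$
for all small $y>0$. This is impossible, because $1/(\gamma-1)<1$.

Now let $n>2$, with $\Sigma$ centred on $N\times\{0\}$. Take the function just constructed on the circle $\Gamma=\Sigma\cap(N\times\{0\})$, and extend it to a positive $G^\gamma$ function on $\Sigma$. Suppose that there is a solution, and let $y$ parametrize $\Gamma$. Since $\nu$ is parallel along trajectories, both $\nu$ and $D_y\nu$ stay tangent to the factor $N$ along $[0,T]\times\Gamma$. The projection of $F|_{[0,T]\times\Gamma}$ to $N$ therefore solves \eqref{omega} and \eqref{system} in $N$. By Lemma \ref{lem-system}, this contradicts the case $n=2$.
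\end{proof}

\subsection{Generic smooth data}
From now on $g$ and $\Sigma$ are only smooth. Fix $p\in\Sigma$ and a parallel orthonormal frame of $\nu^\perp$ along the outward normal geodesic from $p$. Let $\mathcal R(t)$ be the matrix of the Jacobi operator $R(\cdot,\nu)\nu$ in this frame. Let $J$ solve
$$J''=-\mathcal RJ,\qquad J(0)=I,\qquad J'(0)=\II_p,$$
and, for small $t$, set
$$S(t)=J'(t)^{-1}\,\mathcal R(t)\,\big(J'(t)^{-1}\big)^{\top}.$$

\smallskip
\noindent{\bf Condition (W).} There is $\theta\in\R^m$ such that $S(0)\theta,\,S'(0)\theta,\dots,S^{(m-1)}(0)\theta$ are linearly independent.
\smallskip

Let $C^\infty_+(\Sigma)$ be the space of positive smooth functions with the $C^\infty$ topology. It is a Baire space.

\begin{theorem}\label{thm-generic}
Suppose that Condition {\rm(W)} holds at $p$. Then the set of $\varphi\in C_+^\infty(\Sigma)$ for which \eqref{flow} has a solution near $p$ is meagre.
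\end{theorem}

We work in Fermi coordinates $x=(r,y)$ centred at $p$. Thus $r$ is the signed distance to $\Sigma$, and we take the $\partial_i$ at $p$ to be the frame chosen above.

For every $\varphi$, the system \eqref{system} has a unique solution as a formal power series in $t$, and the proof of Lemma \ref{lem-system} applies to it. Since $\omega$ is linear in $(\varphi,\vd\varphi)$, each coefficient is a polynomial in the derivatives of $\varphi$. Defining $a^j$ by \eqref{acc}, we see that
$$\mathcal D(\varphi):=\det\big(\partial_t^la^j(0,p)\big)_{0\leq l\leq m-1,\ 1\leq j\leq m}$$
is a polynomial in finitely many derivatives of $\varphi$ at $p$. For an actual solution, $\mathcal D(\varphi)\neq0$ implies H\"ormander's bracket condition \cite{Ho} for $\partial_t^2-a$ near $(0,p)$.

\begin{lemma}\label{lem-bracket}
Under Condition {\rm(W)}, the set $\{\mathcal D=0\}$ is closed and nowhere dense in $C_+^\infty(\Sigma)$.
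\end{lemma}

\begin{proof}
It suffices to show that the polynomial $\mathcal D$ is not zero. Take $\varphi=1+\delta f$ with $\vd f(p)=\theta$. For $\delta=0$ the flow moves along normal geodesics. Along the trajectory of $p$, the vectors $F_i$ and $P_i$ are then the columns of $J$ and $J'$.

For general $\delta$, by \eqref{omega}, we have $\omega=\varphi\nu+\tau$ with
$$\tau=\delta\,(J'^{-1})^\top\theta+O(\delta^2)$$
in each coefficient of the series in $t$. Since $\II_{ij}=\langle F_i,P_j\rangle$, equation \eqref{acc} reads
$$\langle F_i,a^jP_j\rangle=\langle F_i,\mathcal R\tau\rangle+O(\delta^2).$$
Hence $(a^j)=\delta S(t)\theta+O(\delta^2)$. So $\mathcal D(1+\delta f)=c\,\delta^m+O(\delta^{m+1})$, and $c\neq0$ by (W).
\end{proof}

Next we need H\"ormander's subelliptic estimate up to the boundary, with control of the constant. We include the proof, which follows Kohn's commutator argument \cite{Ko}. Let $B_\rho$ denote the ball of radius $\rho$ about the origin in $[0,\infty)\times\R^m$. Functions are extended by zero to $\R^n$, and $\|\cdot\|$ is the $L^2$ norm.

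\begin{lemma}\label{lem-sub}
Let $a=a^j(t,y)\partial_j$ be smooth on $\overline{B_{2\rho}}$, and suppose that
$$|\det(\partial_t^la^j)_{0\leq l\leq m-1,\,1\leq j\leq m}|\geq c>0$$
there. Put $\sigma=2^{-m}$. Then every smooth $w$ which is supported in $B_\rho$ and vanishes on $\{t=0\}$ satisfies
$$\|w\|_{H^\sigma(\R^n)}\leq C\big(\|(\partial_t^2-a)w\|+\|w\|\big).$$
The constant $C$ depends only on $n$, $c$, $\rho$ and a bound for $\|a\|_{C^{k_1}}$, where $k_1$ depends only on $n$.
\end{lemma}

\begin{proof}
Multiply $a$ by a cut-off function which equals $1$ on $B_{3\rho/2}$. Put
$$a_l=(\partial_t^la^j)\partial_j,\qquad\Lambda=(1-\Delta_y)^{1/2},\qquad\mathcal N=\|(\partial_t^2-a)w\|+\|w\| .$$
We use the standard bounds for multiplication by a smooth function on Sobolev spaces, and for its commutators with powers of $\Lambda$. For the orders which occur, these involve a number of derivatives that depends only on $n$. No boundary terms arise below, because $w(0,\cdot)=0$.

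Pairing $(\partial_t^2-a)w$ with $w$ gives $\|\partial_tw\|\leq C\mathcal N$. We claim that
\begin{equation}\label{kohn}
\|\Lambda^{s_l-1}a_lw\|\leq C\mathcal N,\qquad s_l=2^{-l-1},\quad0\leq l\leq m-1 .
\end{equation}
For $l=0$, the operator $Q=\Lambda^{-1}a$ and its $t$-derivative have order zero. Therefore
$$\|\Lambda^{-1/2}aw\|^2=\langle aw,Qw\rangle=-\langle\partial_tw,\partial_t(Qw)\rangle-\langle(\partial_t^2-a)w,Qw\rangle\leq C\mathcal N^2 .$$
Assume \eqref{kohn} for $l$, and now let $Q=\Lambda^{s_l-2}a_{l+1}$, which has order $s_l-1$. Since $a_{l+1}=[\partial_t,a_l]$,
$$\|\Lambda^{s_{l+1}-1}a_{l+1}w\|^2=-\langle a_lw,\partial_t(Qw)\rangle-\langle\partial_tw,a_l^*Qw\rangle .$$
The first term is at most $\|\Lambda^{s_l-1}a_lw\|\,\|\Lambda^{1-s_l}\partial_t(Qw)\|\leq C\mathcal N^2$. In the second term, $a_l^*Q+Qa_l$ has order $s_l-1\leq0$, and $\|Qa_lw\|\leq C\mathcal N$. This proves \eqref{kohn}.

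On $B_{3\rho/2}$, each $\partial_j$ is a combination of $a_0,\dots,a_{m-1}$ with controlled coefficients. Hence $\|\Lambda^\sigma w\|\leq C\mathcal N$. Together with the bound for $\partial_tw$, this gives the assertion.
\end{proof}

Set $k_0=k_1+n+8$. For an integer $N\geq1$, let $E_N$ be the set of $\varphi\in C_+^\infty(\Sigma)$ with the following properties:
\begin{enumerate}[(a)]
\item $\varphi(p)\geq1/N$ and $|\mathcal D(\varphi)|\geq1/N$;
\item there is a solution $F$ on $[0,1/N]\times\{|y|\leq1/N\}$, with values in a fixed relatively compact Fermi chart, such that $\|F\|_{C^{k_0}}\leq N$.
\end{enumerate}
The next proposition bounds all derivatives of such a function in terms of $N$. For interior regularity of nonlinear equations under a bracket condition, compare \cite{Xu}.

\begin{proposition}\label{prop-apriori}
For all $N$ and $\alpha$ we have $\sup_{\varphi\in E_N}|\partial^\alpha\varphi(p)|<\infty$.
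\end{proposition}

\begin{proof}
All constants and radii below are independent of $\varphi\in E_N$.

\smallskip\noindent\emph{Step 1: the Monge--Amp\`ere equation.}
By (a) and (b), the map $F$ has an inverse, bounded in $C^{k_0}$, on a half-ball $B_{\rho_0}\subset\{r\geq0\}$ with $\rho_0\leq1$. Following \cite{KM}, define the arrival time $u$ by $u(F(t,y))=t$. Then
$$u=0\quad\text{and}\quad\partial_ru=1/\varphi\qquad\text{on }\{r=0\}.$$
Moreover, $\nabla u=\nu/\varphi$ is parallel along trajectories. So the coordinate matrix $H$ of $\nabla^2u$ satisfies
\begin{equation}\label{null}
HW=0,\qquad\text{where}\quad W:=\frac{\omega}{\omega(r)}=\partial_r+W^i\partial_i .
\end{equation}

The block $(H_{ij})_{1\leq i,j\leq m}$ equals $\II/\varphi$ at $p$. After decreasing $\rho_0$, it has a bounded inverse $(H^{ij})$, and $\omega(r)$ is bounded below. Equation \eqref{null} then says
\begin{equation}\label{MA}
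W^i=-H^{ij}H_{jr},\qquad\partial_r^2u=H_{ri}H^{ij}H_{jr}.
\end{equation}
The right-hand sides are smooth functions of $x$, $\partial u$ and $\partial_y\partial u$.

Put $Lw=\nabla^2w(W,W)=W^2w-(\nabla_WW)w$. In the coordinates $(t,y)$ given by $F$, we have $L=\omega(r)^{-2}(\partial_t^2-a)$. The $H^\sigma$ norm changes by a bounded factor under a bi-Lipschitz change of variables. After decreasing $\rho_0$ once more, Lemma \ref{lem-sub} therefore gives
\begin{equation}\label{sub}
\|w\|_{H^\sigma}\leq C(\|Lw\|+\|w\|)
\end{equation}
for smooth $w$ supported in $B_{\rho_0}$ and vanishing on $\{r=0\}$.

We prove the following statement by induction on $k$:
\begin{equation}\tag{$*_k$}
\|u\|_{H^k(B_\rho)}+\sum_{|\alpha|=k}\|W\partial_y^\alpha u\|_{L^2(B_\rho)}\leq C_{k,\rho}\qquad\text{for all }\rho<\rho_0 .
\end{equation}
It holds for $k=k_0-1$. Let $k\geq k_0$, assume $(*_{k-1})$, and fix $\rho_1<\rho_0$. The vector $U=(\partial_y^\alpha u)_{|\alpha|=k}$ vanishes on $\{r=0\}$.

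\smallskip\noindent\emph{Step 2: the equation for $U$.}
We claim that
\begin{equation}\label{LU}
|LU|\leq C(|WU|+|U|)+h,\qquad\|h\|_{L^2(B_{\rho_1})}\leq C .
\end{equation}
By \eqref{null}, $W^\top(\partial_iH)W=0$. Apply $k-1$ further $y$-derivatives to this identity, so that the total multi-index is $\alpha$. The result is a sum of terms, each of which is a bounded function times a product
$$\partial^{\gamma_1}u\cdots\partial^{\gamma_q}u,\qquad|\gamma_s|\geq3,\qquad\sum_s(|\gamma_s|-2)\leq k .$$
The term in which all derivatives fall on $H$ equals $L\partial_y^\alpha u$ plus derivatives of $u$ of order at most $k$. Apart from $L\partial_y^\alpha u$, every derivative of $u$ that occurs contains $\partial_r$ at most once. This is because the $r$-component of $W$ is constant and \eqref{MA} holds. We treat the other terms according to their highest order.

Derivatives of order $k+1$ arise in two ways. If exactly one derivative falls on $W$, they occur through $((\partial_y^\beta H)W)_i$ with $|\beta|=k-1$ and $1\leq i\leq m$. If all $k-1$ derivatives fall on one factor $W$, they occur through $\partial_y^\beta W^i$. Modulo terms containing only derivatives of order at most $k$, we have by \eqref{null}
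$$((\partial_y^\beta H)W)_i\equiv W\partial_i\partial_y^\beta u,\qquad
\partial_y^\beta W^i\equiv-H^{ij}\,W\partial_j\partial_y^\beta u .$$
In both cases the contribution of order $k+1$ is $O(|WU|)$.

A derivative of order $k$ is multiplied only by derivatives of order at most $4$, which are bounded. It is either a component of $U$ or of the form
$$\partial_r\partial_y^\beta u=W\partial_y^\beta u+O(|U|),\qquad|\beta|=k-1 .$$
Here $W\partial_y^\beta u$ is bounded in $L^2$ by $(*_{k-1})$.

In every remaining product, the highest derivative has order at most $k-1$ and is bounded in $L^2$. The other factors have order at most $k/2+2$. They are bounded pointwise by $(*_{k-1})$ and the Sobolev embedding, since $k>n+6$. This proves \eqref{LU}.

\smallskip\noindent\emph{Step 3: closing the estimate.}
Put $M(\rho)=1+\|U\|_{L^2(B_\rho)}$. Let $\rho<\rho'\leq\rho_1$ and $d=\rho'-\rho$. Pair $LU$ with $U$ times the square of a cut-off function and integrate by parts. By \eqref{LU},
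\begin{equation}\label{cacc}
\|WU\|_{L^2(B_{\rho+d/2})}\leq Cd^{-1}M(\rho').
\end{equation}
Let $\chi$ be a standard cut-off function which equals $1$ on $B_\rho$ and is supported in $B_{\rho+d/2}$. Since
$$L(\chi U)=\chi LU+2(W\chi)WU+(L\chi)U,$$
the estimates \eqref{sub}, \eqref{LU} and \eqref{cacc} give $\|\chi U\|_{H^\sigma}\leq Cd^{-2}M(\rho')$.

On the other hand, each component of $U$ is a $y$-derivative of a function bounded in $L^2(B_{\rho_1})$. Hence $\|\chi U\|_{H^{-1}}\leq Cd^{-1}$. Interpolation yields
$$M(\rho)\leq C(\rho'-\rho)^{-2}M(\rho')^{\vartheta},\qquad\vartheta=\frac1{1+\sigma}<1 .$$
Iterate this along the radii $\rho_1-2^{-j}(\rho_1-\rho)$. For every $l$ we obtain
$$\log M(\rho)\leq\sum_{j=0}^{l-1}\vartheta^j\log\frac{4^{j+1}C}{(\rho_1-\rho)^2}+\vartheta^l\log M(\rho_1).$$
As $u$ is smooth, $M(\rho_1)$ is finite. Letting $l\to\infty$ gives a uniform bound for $M(\rho)$, and \eqref{cacc} then bounds $WU$ on smaller half-balls.

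All derivatives of order $k$ which contain $\partial_r$ at most once are now bounded in $L^2$. Differentiate the second equation in \eqref{MA} $k-2$ times. This expresses each other derivative of order $k$ through derivatives of order $k$ with fewer factors $\partial_r$, together with products which are bounded in $L^2$ as in Step 2. Induction on the number of factors $\partial_r$ proves $(*_k)$.

By the Sobolev embedding, every derivative of $u$ at $p$ is bounded uniformly. Since $\partial_ru=1/\varphi$ on $\Sigma$ and $\varphi(p)$ is bounded by (b), the same is true of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
If $\varphi$ has a solution near $p$, then either $\mathcal D(\varphi)=0$ or $\varphi\in E_N$ for some $N$. The bounds of Proposition \ref{prop-apriori} pass to the closure of $E_N$. On a non-empty open subset of $C_+^\infty(\Sigma)$, however, $\partial^\alpha\varphi(p)$ is unbounded once $|\alpha|$ is large enough. So each $E_N$ is nowhere dense, and Lemma \ref{lem-bracket} finishes the proof.
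\end{proof}

\section{Construction of hypersurfaces satisfying Condition (W)}

Condition (W) asks that the components of $S(t)\theta$ have non-zero Wronskian at $t=0$. This property is preserved when all components are multiplied by the same non-vanishing function, and under a regular change of the variable $t$.

\begin{proposition}\label{prop-W}
Condition {\rm(W)} holds at $p\in\Sigma$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $n=2$, and the Gauss curvature of $M$ at $p$ is not zero;
\item $M$ has constant curvature $K\neq0$, and the principal curvatures $\kappa_1,\dots,\kappa_m$ of $\Sigma$ at $p$ are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), $S(0)$ is a non-zero number. In case (ii), let $s$ solve $s''=-Ks$ with $s(0)=0$ and $s'(0)=1$. In a principal frame, $J'=\operatorname{diag}(\kappa_is'-Ks)$. For $\theta=(1,\dots,1)$, the components of $S\theta$ are
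$$K(s')^{-2}(\kappa_i-z)^{-2},\qquad z=Ks/s' .$$
We have $z'(0)=K\neq0$. The Wronskian of the functions $(\kappa_i-z)^{-2}$ at $z=0$ is $\det\big((l+1)!\,\kappa_i^{-l-2}\big)$, which is a non-zero multiple of a Vandermonde determinant with distinct entries.
\end{proof}

\begin{proposition}\label{prop-construct}
Let $\nu\in T_pM$ be a unit vector such that $R(\cdot,\nu)\nu$ is invertible on $\nu^\perp$. Then every neighbourhood of $p$ contains a compact domain whose boundary is smooth and strictly convex, passes through $p$, and satisfies Condition {\rm(W)} there.
\end{proposition}

\begin{proof}
Choose the frame so that $\mathcal R(0)=\operatorname{diag}(\mu_i)$, where all $\mu_i\neq0$. Take $A=\operatorname{diag}(A_i)>0$ such that the ratios $\mu_i/A_i$ are distinct. We first show that (W) holds when $\II_p=\varepsilon A$ and $\varepsilon>0$ is small.

The matrices $J_\varepsilon(t)=J(\varepsilon t)$ and $Q_\varepsilon(t)=\varepsilon^{-1}J'(\varepsilon t)$ solve
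$$J_\varepsilon'=\varepsilon^2Q_\varepsilon,\qquad Q_\varepsilon'=-\mathcal R(\varepsilon t)J_\varepsilon,\qquad J_\varepsilon(0)=I,\qquad Q_\varepsilon(0)=A .$$
So $Q_\varepsilon(t)\to A-t\mathcal R(0)$ as $\varepsilon\to0$, with all derivatives. For $\theta=(1,\dots,1)$, it follows that
$$\varepsilon^2S(\varepsilon t)\theta\longrightarrow\big(\mu_i(A_i-t\mu_i)^{-2}\big)_{1\leq i\leq m}$$
smoothly near $t=0$. The Wronskian of the limit at $0$ is
$$\det\big((l+1)!\,\mu_iA_i^{-2}(\mu_i/A_i)^l\big)\neq0 .$$
Hence (W) holds for some $\varepsilon>0$, which we now fix.

It remains to realize this second fundamental form. In normal coordinates $(x_0,\dots,x_m)$ at $p$ with $\partial_0=\nu$, set
$$h_1=x_0+\frac12x_0^2+\frac\varepsilon2\sum_{i=1}^mA_ix_i^2,\qquad h_2=|x|^2-\eta^2 .$$
For small $\eta$, the ball $\{|x|<2\eta\}$ is geodesically convex, and both functions have positive definite Riemannian Hessian on it. Let $\psi$ be a smooth convex function with $\psi(s)=|s|$ for $|s|\geq\eta^2/2$, and put
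$$h=\tfrac12\big(h_1+h_2+\psi(h_1-h_2)\big).$$
Since $|\psi'|\leq1$ and $\psi''\geq0$, the Hessian of $h$ is positive definite. Moreover $h\geq h_2$, and $h=h_1$ near $p$. In particular $h$ takes negative values, so $0$ is a regular value. The domain $\Omega=\{h\leq0\}$ has the required properties.
\end{proof}

Combining these propositions with Theorem \ref{thm-generic}, we obtain the following.

\begin{corollary}\label{cor}
Suppose that the sectional curvatures of $M$ at some point are all positive or all negative. Then $M$ contains a smooth strictly convex boundary $\Sigma$ such that, for all $\varphi$ in a residual subset of $C_+^\infty(\Sigma)$, the parallel normal flow has no solution on any time interval. If $n=2$, this holds for every strictly convex $\Sigma$ along which the Gauss curvature is not identically zero.
\end{corollary}

\begin{remark}\
\begin{enumerate}[(i)]
\item In the round sphere and in hyperbolic space, the conclusion holds for every strictly convex $\Sigma$ which has distinct principal curvatures at one point. If such a $\Sigma$ is of class $G^2$, then by Theorem \ref{thm-exist} the functions $\varphi$ which admit a solution are dense as well as meagre in $C^\infty_+(\Sigma)$.
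\item The non-existence results concern smooth solutions, and we make no claim about weak formulations of \eqref{flow}. We also do not prove that \emph{every} non-flat manifold of dimension at least three carries smooth data without a solution. Proposition \ref{prop-construct} requires one invertible Jacobi operator, although the products in Theorem \ref{thm-sharp} show that this is not necessary.
\end{enumerate}
\end{remark}

\end{document}
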